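\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{hypoth}[prop]{Hypotheses}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Angle}{Angle}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}

\title{Graininess at all distances for Kakeya-type sets in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider tubes of radius 1 and length about $N$ in $\RR^3$ whose union has volume $N^{3-\sigma}$, with three well separated directions at each point. Guth proved, under a uniformity assumption, that the plane spanned by the tubes at a point turns by at most about $N^{-\sigma}$ when the point moves a distance $N^\sigma$ along a tube. We prove this bound along the whole tube, up to a factor $N^\eta$ and without the uniformity assumption. In fact the tubes cluster into slabs of full length whose widths add up to at most about $N^{1-\sigma+\eta}$. With only two directions at each point, they cluster in the same way around planes and reguli. The exponents are sharp, and some loss in $N$ is necessary.
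\end{abstract}

\maketitle

Guth and Katz \cite{GK1,GK2} showed that lines in $\RR^3$ with very many triple points must cluster in planes, and that lines with very many double points must cluster in planes or reguli. (A regulus is a doubly ruled quadric surface.) In \cite{G}, Guth proved a version of the first statement for tubes. If the tubes have radius 1 and length $N$, and their union has volume $N^{3-\sigma}$, then his theorem finds planar clusters inside balls of radius $N^\sigma$. It does not relate the clusters that one tube meets in different balls.

In this paper we remove the restriction to small balls. When three transverse tubes pass through each point, almost every tube lies in a single slab from one end to the other, and the total volume of the slabs is essentially the volume of the union of the tubes. When only two transverse tubes pass through each point, the same is true if we also allow neighborhoods of reguli.

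\subsection{Planiness and graininess}

Katz, {\L}aba and Tao \cite{KLT} introduced planiness and graininess for Kakeya sets of dimension near $5/2$. Planiness says that the tubes through a typical unit cube $Q$ are close to a plane $\pi(Q)$. For a union of volume $N^{3-\sigma}$ it holds at angle about $N^{-\sigma}$, by the multilinear Kakeya inequality \cite{BCT}. Graininess concerns the way $\pi(Q)$ varies. The main theorem of \cite{G} says that, for typical cubes $Q,Q'$ on a common tube,
\begin{equation}\label{guth}
\Angle(\pi(Q),\pi(Q'))\lesssim N^{-\sigma}\qquad\text{provided}\qquad \Dist(Q,Q')\lesssim N^\sigma .
\end{equation}
It assumes that there are three directions at each cube, that all cubes meet about the same number of tubes, and that no point of space lies in many more tubes than that.

Grains have since played a large role in the Kakeya problem. Katz and Zahl \cite{KZ} combined them with reguli. Wang and Zahl proved regularity of the grains of an extremal sticky Kakeya set \cite{WZ1}, and they used a variant of Guth's theorem in their proof of the Kakeya set conjecture in $\RR^3$ \cite[Appendix A]{WZ2}. Their theorem (see also \cite{GWZ}) implies, roughly, that any set of tubes can be grouped into nearly disjoint convex sets which the tubes nearly fill. This is strong information when many tubes pass through a typical point. When only two or three do, the convex sets may be the tubes themselves, and it says nothing about $\pi(Q)$. For the same reason, the maximal function estimate announced in \cite{O} does not see this case. We know of no earlier result that extends \eqref{guth} to larger distances under the hypotheses of \cite{G}.

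\subsection{Statement of results}

We write $v(T)$ for the direction of a tube $T$. Directions are taken up to sign.

\begin{hypoth}\label{hyp}
Let $k\in\{2,3\}$, $E\ge2$ and $N\ge1$. Let $\TT$ be a finite non-empty set of tubes of radius 1, and $X$ a set of $N^{3-\sigma}$ disjoint unit cubes, all in a ball of radius $EN$ in $\RR^3$. Let $I\subset X\times\TT$ be a set of intersecting pairs, which we call incidences. Assume the following.
\begin{enumerate}
\item Every tube is incident to at least $N$ cubes.
\item ($k$ directions at each cube) Given $Q\in X$ and any $k-1$ directions, at least a fraction $E^{-1}$ of the tubes incident to $Q$ make an angle $\ge E^{-1}$ with each of these directions.
\end{enumerate}
\end{hypoth}

The hypotheses of \cite{G} imply these, with $k=3$ and with $I$ the set of all intersecting pairs. In the next two theorems $\eta>0$ and $0<\epsilon<1$ are arbitrary, and
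$$K=C(E/\epsilon)^C N^\eta,$$
where $C$ depends only on $\eta$.

\begin{theorem}\label{grainy}
Assume Hypotheses \ref{hyp}. There are planes $\pi(Q)$ and a set $I'\subset I$ with $|I'|\ge(1-\epsilon)|I|$ such that, whenever $(Q,T)$ and $(Q',T)$ belong to $I'$, we have $\Angle(v(T),\pi(Q))\le KN^{-\sigma}$ and
$$
\Angle(\pi(Q),\pi(Q'))\le
\begin{cases}
KN^{-\sigma}&\text{if } k=3,\\
K\left(N^{-\sigma}+N^{-1}\Dist(Q,Q')\right)&\text{if } k=2.
\end{cases}
$$
\end{theorem}

So, up to the factor $N^\eta$, the estimate \eqref{guth} holds at all distances when there are three directions. With two directions it holds up to distance $N^{1-\sigma}$, which covers the range in \eqref{guth} when $\sigma\le1/2$. Guth's estimate has no factor $N^\eta$, so it remains sharper by this factor where it applies. We will see below that some loss in $N$ cannot be avoided at large distances.

\subsection{Clustering into planes and reguli}

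Theorem \ref{grainy} follows from a description of the whole configuration. Say that a tube $T$ \emph{follows} $(P,h)$, for a polynomial $P$ and a number $h\ge1$, if $|P|\le h$ and $|\nabla P|\le1$ on all of $T$. The \emph{multiplicity} of a cube is the number of tubes incident to it, and $Q^+$ is the cube of side 10 concentric with $Q$.

\begin{theorem}\label{structure}
Assume Hypotheses \ref{hyp}. There are disjoint sets $X_j\subset X$, which together carry at least $(1-\epsilon)|I|$ incidences, polynomials $P_j$ and numbers $h_j\ge1$, with the following properties.
\begin{enumerate}
\item Either $P_j$ has degree 1, or $P_j$ has degree 2 and its zero set is a regulus. If $k=3$, then $P_j$ has degree 1.
\item $|X_j|\ge K^{-1}h_jN^2$, and the cubes of $X_j$ have the same multiplicity up to a factor 2.
\item If $Q\in X_j$, then $|\nabla P_j|\ge K^{-1}$ on $Q^+$, and at least a fraction $1-\epsilon$ of the tubes incident to $Q$ follow $(P_j,h_j)$.
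\end{enumerate}
In particular, $\sum_j h_j\le KN^{1-\sigma}$.
\end{theorem}

For $k=3$, the tubes in (3) lie in a slab of width $2Kh_j$, and (2) says that $X_j$ nearly fills this slab. The theorem also refines the degree reduction of \cite{G}, up to the factor $N^\eta$. Taking $O(Kh_j)$ level sets of each $P_j$, we get a polynomial of degree $O(K^2N^{1-\sigma})$ whose zero set crosses every cube of $\bigcup X_j$, and all of its factors are linear or quadratic.

\subsection{Simple examples}

The first two examples are from \cite{G}. If $X$ fills an $N^{1-\sigma}\times N\times N$ slab, the tubes through a cube can spread over an angle $N^{-\sigma}$ out of the plane of the slab. So the exponents $-\sigma$ and $1-\sigma$ in our theorems are sharp. If $X$ fills the $N^{1-\sigma}$-neighborhood of the regulus $x_3=x_1x_2/N$, and the tubes are parallel to its two rulings, then $\pi(Q)$ turns at rate about $1/N$ along a tube. So for $k=2$ we need both the reguli and the term $N^{-1}\Dist(Q,Q')$.

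The third example shows that $K$ must depend on $N$. The Besicovitch construction in \cite{Ke} gives affine functions $L_1,\dots,L_N$ with slopes in $[0,1]$ such that the unit neighborhoods of their graphs cover area $\lesssim N^2/\log N$ over $[0,N]$, while the graphs are $\gtrsim 1$ apart over $[2N,3N]$. Let $T_{ij}$ be the tube around the segment $(t,L_i(t),L_j(3N-t))$, $0\le t\le3N$. Over $[0,N]$, the tubes with a fixed $i$ fill a definite fraction of a slab of width 1 parallel to the $x_3$-axis. Over $[2N,3N]$, the tubes with a fixed $j$ do the same for a slab parallel to the $x_2$-axis. The union of these slabs has volume $\lesssim N^3/\log N$.

In each slab add two families of parallel tubes, one along that coordinate axis and one in a third direction. Give each cube that the $T_{ij}$ cover in this slab a triple of incidences, one from each family. Repeatedly delete any tube with fewer than $cN$ incidences, together with its triples. This loses only $O(cN^3)$ incidences. Hypotheses \ref{hyp} now hold with $k=3$, $E=O(1)$, and $cN$ in place of $N$. A plane that nearly contains the tubes at $Q$ turns by an angle $\gtrsim1$ between the two ends of a typical $T_{ij}$. Hence, for small fixed $\epsilon$, Theorem \ref{grainy} requires $K\gtrsim N^\sigma\gtrsim\log N$.

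\subsection{Main ideas of the proof}

We do not use polynomials of high degree. Rescale so that the tubes have length about 1, and look at a typical point $x$ with two transverse lines through it. A grain of length $\rho$ and thickness $r$ is the $r$-neighborhood of a piece of a plane or regulus that contains the $\rho$-segments of both lines, and that does not change as $x$ slides along either segment. We fix a scale $r$ at which the density of $X$ is dropping at a steady power rate. Starting from a trivial grain of length $r$, we increase the length until it reaches 1. This takes two steps, used alternately.

The first step makes a grain slightly thinner. In coordinates adapted to the grain, the two lines are essentially Lipschitz functions of $x$, unless the grain can already be improved. For flat grains this uses the Kakeya theorem \cite{WZ2}, and for curved grains it uses a restricted projection theorem \cite{GGW}. A projection argument, based on \cite{RW}, then shows that the second line varies polynomially as $x$ slides along the first. The surface that it sweeps out is the thinner grain.

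The second step trades the gain in thickness for a gain in length. Two smooth surfaces through $x$ that are both filled by $X$ must agree to within $r$. Otherwise $X$ would be solid on a range of scales just above $r$. So neighboring grains along a line lie on one quadric, and they can be joined.

Several of these ideas come from earlier work. The use of radial and orthogonal projections to show that the slopes of grains vary smoothly is from \cite{WZ1}, which follows a program of Katz and Tao. Lemma \ref{radial} is a form of the radial projection theorem of Orponen, Shmerkin and Wang \cite{OSW}, and its proof uses their bootstrapping idea. The densest box in Lemma \ref{lipschitz} is the factoring device of \cite{WZ2,GWZ}. The lines that meet a fixed line form Wolff's hairbrush \cite{W}. To avoid repeated pigeonholing we use Hrushovski's coarse dimension \cite{H}. As a result, the proof gives no explicit value of $C$.

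\subsection{Organization of the paper}

Section 1 sets up the language of entropy. Section 2 states the three incidence theorems that we quote and translates them into this language. Section 3 compares two surfaces through a point, and Section 4 contains the projection argument. In Section 5 we grow the grains. Section 6 deduces Theorems \ref{structure} and \ref{grainy}.

\section{Entropy and thin scales}

Let $V$ be the set $V_{\omega+\omega}$, which contains all the objects of ordinary analysis, with the membership relation and a well-ordering. Let $V^*$ be its ultrapower along a non-principal ultrafilter on $\mathbb N$. Until Section 6, numbers, points, functions and finite sets are elements of $V^*$. Exponents, degrees, dimensions and entropies are ordinary real numbers. Theorems about $V$ transfer to $V^*$. We will often use \emph{saturation}: a countable list of first-order conditions, with parameters in $V^*$, has a solution if every finite sublist does.

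Fix an infinitesimal $\delta>0$. For $a>0$, let $\ex a$ be the standard part of $\log a/\log\delta$, so that $\ex{\delta^s}=s$. We write $a\lea b$ or $a=O^*(b)$ if $\ex{a/b}\ge0$, we write $a\approx b$ if $\ex{a/b}=0$, and we write $a\ll b$ if $\ex{a/b}>0$. A vector is \emph{bounded} if its norm is $\lea1$. Two lines are \emph{transverse} if their angle is $\approx1$. A \emph{scale} is a power of two $r\le1$ with $\ex r<\infty$. Only $\ex r$ will matter, and we round other numbers to scales without comment. A scale is \emph{close to 1} if $\ex r$ is positive and small.

A \emph{base} is a countable set $B\subset V^*$ containing $\delta$. The \emph{entropy} of $a$ over $B$ is
$$H(a\mid B)=\inf\left\{\ex{1/|S|}: S\text{ is a finite set, definable from } B,\text{ with } a\in S\right\}.$$
This is the coarse dimension of \cite{H}. It decreases when $B$ grows. For objects of finite entropy it has the following two properties; see \cite{H} or \cite[Section 2.1]{BB}.

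\begin{itemize}
\item (Chain rule) $H(a,b\mid B)=H(b\mid B)+H(a\mid B,b)$.
\item (Copies) If $B\subset B'$, there is an $a'$ that satisfies the same formulas over $B$ as $a$, with $H(a'\mid B')=H(a\mid B)$.
\end{itemize}

The first comes from sorting the fibers of a definable set by their sizes, which are definable in $V^*$. The second comes from saturation. We say that $a$ and $b$ are \emph{independent} over $B$ if $H(a\mid B,b)=H(a\mid B)$, a symmetric relation. Countable families are independent if all their finite subfamilies are, and by saturation they also have independent copies. A \emph{fresh copy} over $B$ is a copy that is independent, over $B$, of everything introduced so far.

We say that $B$ \emph{determines} $a$ if $H(a\mid B)=0$. Adding a determined object to the base changes no entropy. For example, scales and choices among $\lea1$ definable alternatives are determined, and we add them freely. If $a$ and $b$ are independent over $B$, then anything determined both by $(B,a)$ and by $(B,b)$ is determined by $B$. We omit the current base from the notation, and ``over $A$'' means that $A$ is added to it. All our lemmas hold over any base.

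Our vectors have norm at most a power of $1/\delta$. Lines, planes and polynomials are regarded as vectors of coefficients. Let $[a]_r$ be the corner of the dyadic $r$-cube that contains $a$, and put $H_r(a\mid B)=H([a]_r\mid B)$. In statements about entropy, a vector stands for the family of its roundings $[a]_{\delta^m}$, $m\in\mathbb N$. Accordingly, we ignore errors that are smaller than every power of $\delta$. Note that if a fresh copy $a'$ over $B$ satisfies $|a'\pm a|\lea r$, then $B$ determines $[a]_r$.

A bounded point $p\in\RR^m$ is \emph{generic down to $r$} if $H_r(p)=m\ex r$, and \emph{generic} if this holds for all $r$. A bounded point $x$ on a curve $\gamma$ is \emph{$\rho$-free} on $\gamma$ if
$$H_r(x\mid\gamma,[x]_\rho)=\ex{r/\rho}\quad\text{for all } r\le\rho .$$
\emph{Free} means 1-free. If $P$ is a polynomial in one variable, possibly vector valued, then
\begin{equation}\label{remez}
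t\text{ generic over }P\quad\Longrightarrow\quad |P(t)|\approx\|P\|.
\end{equation}
Indeed, the set where $|P|\le\delta^c\|P\|$ is covered, in any bounded range, by $O(1)$ intervals of length $\ll1$.

The \emph{deficiency} of a bounded point $p\in\RR^m$ is $f(r)=f_p(r)=m\ex r-H_r(p)$. For $r\le h$,
$$f(r)-f(h)=m\ex{r/h}-H_r(p\mid[p]_h).$$
So $f$ is a non-decreasing Lipschitz function of $\ex r$, and its increments can only grow when the base grows.

\begin{definition}
A scale $r\ll1$ is \emph{thin} for $p$ if $f(h)<f(r)$ for all $h\gg r$. It is \emph{regular} for $p$ if $f$, as a function of $\ex r$, has a positive derivative there.
\end{definition}

Regular scales are thin, and thin scales stay thin over a larger base. If $f(h)<f(r)$, there is a regular scale $r'$ with $r\ll r'\ll h$. The chain rule gives the following slicing rule for $x=(t,y,z)$:
\begin{equation}\label{slice}
\begin{gathered}
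\text{if $r$ is thin for $x$, and $H_r(y\mid[x]_h)=\ex{r/h}$ for all $h\ge r$,}\\
\text{then $r$ is thin for $(t,z)$ over $[y]_r$.}
\end{gathered}
\end{equation}

The next lemma turns entropy bounds into non-concentration conditions.

\begin{lemma}\label{regularize}
Let $a$ have finite entropy. Let $(S_w,M_w)$ be a definable family of sets and numbers, with at most $\delta^{-O(1)}$ indices $w$. Suppose $H(a\mid w)\le\ex{1/M_w}$ whenever $a\in S_w$. Then for each $\epsilon>0$ there is a definable finite set $S\ni a$ with $|S\cap S_w|\le\delta^{-\epsilon}M_w$ for all $w$.
\end{lemma}

\begin{proof}
Start with a definable $S_0\ni a$ of size at most $\delta^{-H(a)-\epsilon/2}$. As long as some $S_w$ contains more than $\delta^{-\epsilon}M_w$ of the remaining elements, remove those elements, taking the first such $w$. Suppose that $a$ is removed with index $w$. At most $2\delta^\epsilon|S_0|/M_w$ of the removed pieces have size in the same dyadic range as this one, and the range is determined. So $H(w)\le H(a)-\ex{1/M_w}-\epsilon/2$. This contradicts $H(a)\le H(w)+H(a\mid w)$.
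\end{proof}

We may shrink $S$ further by imposing any definable property of $a$. We will still have $\ex{1/|S|}\ge H(a)$.

\section{Background in incidence geometry}

When we apply the theorems of this section, we first rescale by factors $\approx1$ so that all bounded quantities lie in the required unit ranges. This changes no entropy.

\subsection{Graphs of polynomials}

The following is \cite[Theorem 2.1]{GGW}, for one-dimensional projections along the moment curve.

\begin{theorem}[Gan, Guo, Wang]\label{ggw}
Fix $m\ge1$, $0<\alpha<1$ and $\epsilon>0$. Let $S$ be an $r$-separated set of polynomials of degree $\le m$ and norm $\le1$, with at most $M(h/r)^\alpha$ elements in any ball of radius $h\ge r$. Let $G$ be a set of dyadic $r$-squares such that the graph over $[-1,1]$ of each element of $S$ meets at least $r^{\epsilon-1}$ of them. Then $|G|\gtrsim_{m,\alpha,\epsilon} r^{O_m(\sqrt\epsilon)}|S|/(Mr)$.
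\end{theorem}

\begin{lemma}\label{poly}
Let $\phi$ be a bounded polynomial, let $t$ be generic down to $r$ over $\phi$, and let $p=(t,\phi(t))$. Then
\begin{equation}\label{formula}
H_r(\phi(t)\mid[t]_r)=\min_{r\le h\le1}\left(H_h(\phi)+\ex{r/h}\right).
\end{equation}
If $t$ is generic over $\phi$ down to $r'\le r$, or at all scales, then $[t]_r$ may be replaced by $[t]_{r'}$, or by $t$. Moreover:
\begin{enumerate}
\item[(a)] If $H_h(\phi)\ge\ex h$ for all $h\ge r$, then $p$ is generic down to $r$.
\item[(b)] If $h$ attains the minimum, then $[p]_h$ determines $[\phi]_h$. If $r$ is thin for $p$, then $h\approx r$.
\item[(c)] If $t$ is generic over $\phi$ and determines $[\phi(t)]_r$, then $[\phi]_r$ is determined.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(h)=H_h(\phi(t)\mid[t]_h)$. For $h\ge r$,
\begin{equation}\label{easy}
g(r)\le g(h)+\ex{r/h}\le H_h(\phi)+\ex{r/h}.
\end{equation}
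Let $\mu$ be the minimum in \eqref{formula} and let $s=H_r(\phi)-\mu$. Then $H_r(\phi\mid[\phi]_h)\le s+\ex{r/h}$ for all $h\ge r$. Lemma \ref{regularize} gives a definable $S\ni[\phi]_r$ with at most $\delta^{-s-\epsilon}h/r$ elements in each $h$-cube. Let $G$ be a definable set of at most $\delta^{-H_r(p)-\epsilon}$ squares that includes all the $r$-squares within distance $O(r)$ of $p$. Since $t$ is generic down to $r$ over $\phi$, the graph of $[\phi]_r$ meets at least $r^{\epsilon-1}$ squares of $G$. We impose this property on all elements of $S$. Theorem \ref{ggw}, with $\epsilon\to0$ and $\alpha\to1$, gives $H_r(p)\ge H_r(\phi)-s+\ex r$. That is, $g(r)\ge\mu$.

Finer generic digits of $t$ are independent of $\phi$ over $[t]_r$, so conditioning on them changes nothing. Parts (a) and (c) follow from \eqref{formula}. If $h$ attains the minimum, both inequalities in \eqref{easy} are equalities. The second says that $[p]_h$ determines $[\phi]_h$. The first says that $f_p(h)=f_p(r)$. This proves (b).
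\end{proof}

A \emph{graph configuration} consists of a bounded point $x=(p,w)\in\RR^2\times\RR$ and two curves $\gamma_1,\gamma_2$ on which $x$ is free, where the curves are graphs of bounded polynomials over two transverse lines in the $p$-plane.

\begin{lemma}\label{twolines}
\begin{enumerate}
\item[(a)] Let $\ell_1,\ell_2$ be transverse lines in the plane that meet at $p$. If $p$ is free on $\ell_1$, then every point that is free on $\ell_2$ is generic.
\item[(b)] Let $x=(p,w)$ be the point of a graph configuration, with $|w|\lea e$ for a scale $e$. Then $\tilde x=(p,w/e)$ is the point of a graph configuration, and $f_{\tilde x}(r)=f_x(er)-f_x(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $H_h(\ell_2)\ge H_h(\ell_2\mid\ell_1)\ge H_h(p\mid\ell_1)=\ex h$, and apply Lemma \ref{poly}(a).

For (b), the two polynomials have norm $\lea e$ by \eqref{remez}, so $\tilde x$ is the point of a graph configuration. Apply (a) over $[x]_r$, inside the $r$-square that contains $p$. It shows that the digits of $p$ below scale $r$ are generic over $[x]_r$. Hence $H_r(w\mid[p]_r)=H_r(w\mid p)$, and $f_x(r)=\ex r-H_r(w\mid p)$. The same formula holds for $\tilde x$, and (b) follows.
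\end{proof}

\subsection{Radial projections}

A set $S$ of dyadic $r$-squares is an $(r,s,M)$-set if every ball of radius $h\in[r,1]$ meets at most $Mh^s|S|$ of them. We identify a line in the plane with its slope and intercept, so that a square of lines is a tube. The following is the case $t=1$ of \cite[Theorem 4.1]{RW}.

\begin{theorem}[Ren, Wang]\label{rw}
For $0<s\le1$ and $\epsilon>0$ there is $\epsilon'>0$ such that the following holds for small $r$. Let $\mathcal P$ be an $(r,1,r^{-\epsilon'})$-set of squares in $[0,1)^2$. For each $p\in\mathcal P$, let $\mathcal L(p)$ be an $(r,s,r^{-\epsilon'})$-set of $\sim M$ tubes that meet $p$, with slopes in $[-1,1]$. Then $|\bigcup_p\mathcal L(p)|\gtrsim r^{-(1+s)/2+\epsilon}M$.
\end{theorem}

\begin{lemma}\label{radial}
Let $t,t'$ be independent generic numbers. Let $c,c'$ be bounded numbers determined by $t$ and by $t'$ respectively. Let $L$ be the affine function with $L(t)=c$ and $L(t')=c'$. If $H_h(L)>0$ for all $h\ll1$, then the slope of $L$ is generic over $t$.
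\end{lemma}

\begin{proof}
Since $|t-t'|\approx1$, the function $L$ is bounded. Let $\alpha$ and $\alpha'$ be the infima over $h\ll1$ of $H_h(L\mid t)/\ex h$ and $H_h(L\mid t')/\ex h$. Both are at most 1, and we must show that $\alpha=1$.

If $t'$ determined $[L]_h$ for some $h\ll1$, then $t$ would be generic over $[L]_h$, and Lemma \ref{poly}(c) would give $H_h(L)=0$. So this does not happen. Hence a fresh copy $(t'',L'')$ of $(t,L)$ over $(t',c')$ has $\|L-L''\|\approx1$. As $L(t')=L''(t')$, the roundings $[L]_h$ and $[L'']_h$ determine $[t']_h$. Therefore
$$\ex h=H_h(t'\mid t,t'')\le2H_h(L\mid t).$$
So $\alpha\ge1/2$, and by symmetry $\alpha'\ge1/2$.

Fix $r\ll1$, put $p=[(t',c')]_r$, and let $\mathcal L\ni[L]_r$ be a definable set of nearly minimal size. We have $H_h(L\mid p)\ge\alpha'\ex h$. So Lemma \ref{regularize}, over $p$, gives an $(r,\alpha',r^{-\epsilon'})$-set $\mathcal L(p)\subset\mathcal L$ of tubes that meet the square $p$, with $[L]_r\in\mathcal L(p)$. The same formula defines such a set, of the same size up to a factor 2, for every square in some definable set $\mathcal P\ni p$. By Lemma \ref{regularize} again, we may take $\mathcal P$ to be an $(r,1,r^{-\epsilon'})$-set. Theorem \ref{rw} gives
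$$\tfrac{1+\alpha'}2\ex r\le H_r(L)-H_r(L\mid p)=H(p)-H(p\mid[L]_r).$$
Since $p$ is independent of $t$, the right side is at most $H(p\mid t)-H(p\mid t,[L]_r)\le H_r(L\mid t)$. So $\alpha\ge(1+\alpha')/2$. By symmetry $\alpha'\ge(1+\alpha)/2$, and thus $\alpha=1$.
\end{proof}

\subsection{Tubes in $\RR^3$}

The following is \cite[Corollary 1.10]{WZ2}.

\begin{theorem}[Wang, Zahl]\label{wz}
For $\epsilon>0$ there is $C$ such that the following holds for small $r$. Let $\mathbb T$ be a set of essentially distinct $r$-tubes of unit length in the unit ball of $\RR^3$. Suppose that each convex set $W$ contains at most $M|W|/|T|$ of them. If $Y(T)\subset T$ and $|Y(T)|\ge\lambda|T|$ for each $T$, then $|\bigcup Y(T)|\ge r^\epsilon\lambda^CM^{-1}\sum|T|$.
\end{theorem}

We will use it together with a simple tangency lemma.

\begin{lemma}\label{plate}
Let $r\ll\rho$, with $r$ thin for $x\in\RR^3$. Suppose that $x$ is within $O^*(r)$ of a plane $\Pi$, and that $H_r(x\mid\Pi,[x]_\rho)=2\ex{r/\rho}$. If $x$ is free on a line $\ell$, then $\Angle(\ell,\Pi)\ll1$.
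\end{lemma}

\begin{proof}
Add $[x]_\rho$ to the base and rescale so that $\rho=1$. Permute the coordinates so that $\Pi$ is the graph of a bounded function $z=\phi_0+\phi_1t+\phi_2y$. Then $(t,y)$ is generic down to $r$ over $\Pi$. By \eqref{slice} and Lemma \ref{poly}(b), $[x]_r$ determines $[\phi_1]_r$. In the same way it determines $[\phi_2]_r$, and hence $[\Pi]_r$. So $H_r(x)=H_r(\Pi)+2\ex r$. If the angle were $\approx1$, then $H_r(\Pi)\ge H_r(x\mid\ell)=\ex r$. This would give $f_x(r)=0$, which is impossible at a thin scale.
\end{proof}

\begin{lemma}\label{lipschitz}
Let $x$ be free on two transverse lines $\ell,\ell'$ in $\RR^3$, with unit normal $n$. Suppose that $H_\theta(n\mid\ell)>0$ for all $\theta\ll1$. Then $[x]_r$ determines $[\ell]_r$ for every thin scale $r$.
\end{lemma}

\begin{proof}
We may assume that $|x|\le1/10$. Let $T\ni x$ be a tube of unit length and radius $\sim r$ that is defined from $[\ell]_r$ and determines it. Consider boxes $W$ of dimensions $a\times b\times O(1)$, where $r\lesssim a\le b$, with parameters in a grid of mesh $\sim r$. Put
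$$s=\sup_{W\supset T}\left(H(T\mid W)-\ex{r^2/|W|}\right)\ge0 .$$
The supremum is attained, by saturation, because a lower bound on an entropy is a countable list of first-order conditions. We claim that, whenever $x$ is free on $\ell$ over $B$,
\begin{equation}\label{kakeya}
H_r(x\mid B)\ge H(T\mid B)+\ex r-s .
\end{equation}
Work over $B$. Lemma \ref{regularize} gives a definable set $\mathbb T\ni T$ with at most $\delta^{-s-\epsilon}|W|/r^2$ tubes in each box $W$. By John's theorem the same holds, up to a constant, for all convex sets. Take a nearly minimal definable set of $r$-cubes that covers $x$. Since $x$ is free on $\ell$, the $O(r)$-neighborhood of these cubes covers a fraction $\ge\delta^{\epsilon'}$ of $T$, for every $\epsilon'>0$. We impose this on all tubes of $\mathbb T$ and pass to an essentially distinct subfamily that contains $T$. Theorem \ref{wz} then gives \eqref{kakeya}.

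If $s=0$, then \eqref{kakeya} says $H_r(x)\ge H(T,[x]_r)$, and we are done. Suppose $s>0$. Take a box $W$ that attains the supremum, and replace it by a fresh copy over $\ell$. Then $b\gg r$, and $x$ is free on $\ell$ over $W$. By \eqref{kakeya}, $H_r(x\mid W)\ge\ex{r^3/ab}$, which is the largest possible value for a point of $W$. Covering $W$ by $a$-cubes, we get $H_r(x\mid[x]_a)=3\ex{r/a}$. Since $r$ is thin, $a\approx r$. Covering $W$ by $b$-cubes, we get $H_r(x\mid W,[x]_b)=2\ex{r/b}$. By Lemma \ref{plate}, both $\ell$ and $\ell'$ make an angle $\ll1$ with the plane of $W$. So $W$ determines $[n]_\theta$ for some $\theta\ll1$. But $W$ is independent of $n$ over $\ell$, so $\ell$ determines $[n]_\theta$. This contradicts the hypothesis.
\end{proof}

\section{Two surfaces through a point}

The next lemma plays the role that the vanishing lemma has in \cite{G}. At a thin scale, a point can be spread out on only one smooth surface.

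\begin{lemma}\label{unique}
Let $r$ be thin for $x=(p,z)\in\RR^2\times\RR$. For $i=1,2$, let $F_i$ be a smooth function on a disc of radius $\approx1$ around $p$, with bounded derivatives of every order and with $|z-F_i(p)|\lea r$. Suppose that $p$ is generic down to $r$ over some data $A_i$, and that $(A_i,p')$ determines the derivatives of $F_i$ at $p'$ whenever $|p'-p|\ll1$. Then $|\partial^\alpha(F_1-F_2)(p)|\lea r$ for every $\alpha$.
\end{lemma}

\begin{proof}
Mixed derivatives are linear combinations of pure derivatives in rational directions. So it suffices to treat derivatives in $t$, where $p=(t,y)$. Let $D_i$ be the $i$-th Taylor coefficient of $F_1-F_2$ in this direction at $p$, and suppose that some $|D_i|\gg r$.

For $i\ge1$, the exponent of $(r/|D_i|)^{1/i}$ is at most $\ex r/i$, and it is positive for some $i$. So it has a maximum. Let $j$ be the largest index that attains it, and put $\lambda_0=(r/|D_j|)^{1/j}$. Then $r\lea\lambda_0\ll1$. Fix $m>j$ with $\lambda_0^{m/2}\le r$. Let $\xi$ be a scale close to 1, and put
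$$\lambda=\lambda_0/\xi,\qquad g=r\xi^{-j}\approx|D_j|\lambda^j .$$
For $i<j$ we have $|D_i|\lambda^i\lea\xi g$. If $\xi$ is close enough to 1, then $\lambda\le\lambda_0^{1/2}$, and $|D_i|\lambda^i\lea r\le\xi g$ for $j<i\le m$.

Let $P_i$ be the Taylor polynomial of degree $m$ of $\tau\mapsto F_i([t]_\lambda+\lambda\tau,[y]_r)$, and let $\tau_0=(t-[t]_\lambda)/\lambda$. Then $z=P_i(\tau_0)+O^*(r)$, and
\begin{equation}\label{monomial}
(P_1-P_2)/g=u(\tau-\tau_0)^j+O^*(\xi),\qquad|u|\approx1 .
\end{equation}
In particular $P_0=[P_1]_g$ is determined by either of $P_1,P_2$. Let $B=([t]_\lambda,[y]_r,P_0)$ and $\phi_i=(P_i-P_0)/g$. For each $i$, the polynomial $\phi_i$ is bounded, and $\tau_0$ is generic down to $r/\lambda\lea\xi$ over $(B,\phi_i)$.

Let $h\ge\xi$. By \eqref{monomial}, $\phi_1$ and $[\phi_2]_h$ determine $[\tau_0]_h$, through the ratio of the coefficients of $\tau^{j-1}$ and $\tau^j$. So $H_h(\phi_2\mid B)\ge\ex h$. Lemma \ref{poly} now gives
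$$H_{\xi g}(z\mid B,[p]_r)=H_\xi(\phi_2(\tau_0)\mid B,[p]_r)=\ex\xi .$$
Both $(B,[p]_r)$ and $(A_1,[p]_g)$ determine $[z]_g$. Hence
$$H_{\xi g}(x\mid[x]_g)\ge H_{\xi g}(p\mid A_1,[p]_g)+H_{\xi g}(z\mid B,[p]_r)=3\ex\xi .$$
So $f_x$ is constant between $r\xi^{1-j}$ and $r\xi^{-j}$, for every $\xi$ close enough to 1. These intervals overlap and approach $r$ as $\ex\xi\to0$. By continuity $f_x(r)=f_x(g)$, contradicting the thinness of $r$.
\end{proof}

As a first application, a surface that contains the hairbrush of one curve belongs equally to the other curve.

\begin{lemma}\label{hairbrush}
Let $(x,\gamma_1,\gamma_2)$ be a graph configuration, and let $r$ be thin for $x$. Let $F$ be a bounded polynomial in two variables that is determined by $\gamma_1$. If the polynomial defining $\gamma_2$ agrees with the restriction of $F$ up to $O^*(r)$, then $\gamma_2$ determines $[F]_r$.
\end{lemma}

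\begin{proof}
Let $F'$ be a fresh copy of $F$ over $\gamma_2$, and then let $x''=(p'',w'')$ be a fresh copy of $x$ over $\gamma_2$. Over $F$, the point $x$ is free on $\gamma_1$ and $x''$ is free on $\gamma_2$. By Lemma \ref{twolines}(a), $p''$ is generic over $F$. For the same reason it is generic over $F'$. The point $x''$ is within $O^*(r)$ of both graphs, so Lemma \ref{unique} gives $\|F-F'\|\lea r$.
\end{proof}

\section{The rotation of the plane along a line}

In this section $t$ should be thought of as the position along a line, and $c$ as the slope of the second curve at that position. The number $Y$ measures how far the line has been moved sideways, and $J$ is its height. We show that $c$ is a polynomial in $t$ if the intercept $J(t)-cY$ has less than full entropy.

\begin{hypoth}\label{twist}
Let $r\ll1$ and $0<\beta<1$. Let $J$ be a bounded polynomial and let $t,c,Y,\Phi$ be bounded numbers, with $\Phi=J(t)-cY+O^*(r)$. Assume the following.
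\begin{enumerate}
\item[(a)] $t$ is generic over $(J,Y)$.
\item[(b)] $t$ determines $[c]_r$.
\item[(c)] $Y$ is generic down to $r$ over $(t,[\Phi]_r)$.
\end{enumerate}
\end{hypoth}

If $[t]_e$ determines $[c]_r$ for some $e\le r$, it is enough to check (c) with $[t]_e$ in place of $t$. Indeed, $(J,Y,[t]_e)$ then determines $[\Phi]_r$, and $t$ is independent of $(J,Y)$ over $[t]_e$.

We say that $\Phi$ is \emph{$\beta$-deficient} at $h$ if $H_h(\Phi\mid t)\le(1-\beta)\ex h$. In both proofs below we replace $c$ by $[c]_r$ and $\Phi$ by $J(t)-cY$. Dots denote derivatives.

\begin{lemma}\label{linear}
Assume Hypotheses \ref{twist} with $\deg J\le1$, and let $\Phi$ be $\beta$-deficient at $r$ and at $r^\beta$. Then there are a scale $\theta\in[r^\beta,r^{\beta^2}]$ and a determined bounded affine function $L$ such that $|c-L(t)|\lea\theta$, and $[(t,\Phi)]_\theta$ determines $[J-YL]_\theta$.
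\end{lemma}

\begin{proof}
Let $(t',c',\Phi')$ be a fresh copy of $(t,c,\Phi)$ over $(J,Y)$. Let $\Lambda$ be the affine function through $(t,c)$ and $(t',c')$. Let $h\ge r$ be the smallest scale with $H_h(\Lambda)=0$, and add $L=[\Lambda]_h$ to the base. We claim that $h\lea r^\beta$.

We may assume $h\gg r$. Apply Lemma \ref{radial} to the numbers $(c-L(t))/h$ and $(c'-L(t'))/h$. It shows that $\dot\Lambda=\dot L+h\tau$ with $\tau$ generic over $t$. Since $t'$ is independent of $(J,Y,t)$, the number $\tau$ is also generic over $(J,Y,t)$. Now
$$\frac{\Phi'-\Phi}{t'-t}=(\dot J-\dot LY)-hY\tau .$$
Work over $B=(t,[\Phi]_r)$, and regard the right side as a polynomial $\psi$ evaluated at $\tau$. By (c), $H_{h'}(\psi\mid B)\ge\ex{h'/h}$ for $r\le h'\le h$. So Lemma \ref{poly} gives $H_r(\psi(\tau)\mid B,\tau)\ge\ex{r/h}$. We may condition on $t'$ instead of $\tau$, because $t'$ is independent of $\psi$ over $B$. Thus
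$$\ex{r/h}\le H_r(\Phi'\mid B,t')\le(1-\beta)\ex r,$$
which is the claim.

It follows that $\Phi=\phi(t)+O^*(r^\beta)$, where $\phi=J-YL$. Apply Lemma \ref{poly} to $\phi$ at scale $r^\beta$, and let $\theta$ attain the minimum. Then $\ex{r^\beta/\theta}\le(1-\beta)\ex{r^\beta}$, so $\theta\lea r^{\beta^2}$. Lemma \ref{poly}(b) finishes the proof.
\end{proof}

\begin{lemma}\label{quadratic}
Assume Hypotheses \ref{twist} with $\deg J\le2$, and put $\kappa=\beta^4/128$. Suppose that $\Phi$ is $\beta$-deficient at every $h\in[r,r^\kappa]$. Suppose also that every interval $[hr^\kappa,h]\subset[r,1]$ contains a scale $\lambda$ such that $[t]_\lambda$ determines $[c]_\lambda$. Then there is a determined bounded polynomial $P$ of degree $\le2$ with $|c-P(t)|\lea r^\kappa$.
\end{lemma}

\begin{proof}
Step 1. We find a range of scales on which Lemma \ref{linear} applies. Let $S=\ex r$ and $g(s)=s-H_{\delta^s}(\Phi\mid t)$. This function is non-decreasing and 1-Lipschitz, with $g(0)=0$ and $g(S)\ge\beta S$. Let $s_0$ minimize $g(s)-\beta s/2$ on $[\beta S/4,S]$. The minimum is at most $\beta S/4$, while the value at $S$ is at least $\beta S/2$. So $s_0\le S-\beta S/4$.

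Choose $\lambda$ with $s_0\le\ex\lambda\le s_0+\kappa S$ such that $[t]_\lambda$ determines $[c]_\lambda$. Put $r_1=r^{\beta/8}$, so that $\lambda\le r_1$ and $\lambda r_1\ge r$. For $h=r_1$ and $h=r_1^{\beta/4}$,
\begin{equation}\label{window}
g(\ex{\lambda h})-g(\ex\lambda)\ge\tfrac\beta2\ex h-\kappa S\ge\tfrac\beta4\ex h .
\end{equation}

Step 2. We differentiate $c$. Let $(t_0,c_0,\Phi_0)=[(t,c,\Phi)]_\lambda$. This triple is determined by $(J,Y,t_0)$, and also by $(t,[\Phi]_r)$. Put $(\tilde t,\tilde c,\tilde\Phi)=(t-t_0,c-c_0,\Phi-\Phi_0)/\lambda$. By Taylor's theorem,
$$\tilde\Phi=\tilde J(\tilde t)-\tilde cY+O^*(r_1),\qquad\tilde J(\tau)=\lambda^{-1}(J(t_0)-c_0Y-\Phi_0)+\dot J(t_0)\tau .$$
Over $(t_0,c_0,\Phi_0)$, these quantities satisfy Hypotheses \ref{twist} at scale $r_1$. By \eqref{window}, Lemma \ref{linear} applies with $\beta/4$ in place of $\beta$. It gives an affine function $L$ and a scale $\theta$ with $\lambda\le\theta\le r^{\beta^3/128}$.

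The function $L$ is determined by $(J,Y,t_0)$, so $\tilde t$ is generic over $(t_0,L)$. Also, $t$ determines $[L(\tilde t)]_\theta$. By Lemma \ref{poly}(c), $t_0$ determines $[L]_\theta$. Let $m$ be the slope of $[L]_\theta$, and put $\Psi=\dot J(t)-mY$. The last conclusion of Lemma \ref{linear} shows that $(t,[\Phi]_r)$ determines $[\Psi]_\theta$.

Step 3. We bound the entropy of the pair $(\Phi,\Psi)$. We have $H_\theta(J(t)\mid t,[Y]_\theta)\le H_\theta(\Phi\mid t)\le(1-\beta)\ex\theta$. By Lemma \ref{poly}, there is $\theta_1\ge\theta$ with $H_{\theta_1}(J\mid[Y]_\theta)\le\ex{\theta_1}-\beta\ex\theta$. In particular $\theta_1\lea\theta^\beta$. By (c) and Step 2, $[Y]_\theta$ is independent of $[(\Phi,\Psi)]_\theta$ over $t$. So
\begin{equation}\label{pair}
H_{\theta_1}(\Phi,\Psi\mid t)=H_{\theta_1}(\Phi,\Psi\mid t,[Y]_\theta)\le H_{\theta_1}(J\mid[Y]_\theta)\le\ex{\theta_1}-\beta\ex\theta .
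\end{equation}

Step 4. Let $(t',c',m',\Phi',\Psi')$ be a fresh copy over $(J,Y)$. The trapezoid rule is exact for $\dot J$, so
$$\Phi'-\Phi-\tfrac12(t'-t)(\Psi+\Psi')=-Y\Xi,\qquad\Xi=c'-c-\tfrac12(t'-t)(m+m').$$
Work over $(t,t',[\Phi]_r)$. Then $\Xi$ is determined and $Y$ is generic down to $r$. At scale $\theta_1$, the entropy of the left side is at most the bound in \eqref{pair}. If $|\Xi|\ge\theta_1$, the entropy of the right side is $\ex{\theta_1}-\ex{|\Xi|}$. In either case $|\Xi|\lea\theta^\beta\le r^\kappa$.

Take a second fresh copy, marked with double primes, and eliminate $m$ from the two estimates. We get
$$(t''-t')c=(t''-t)\left(c'-\tfrac12(t'-t)m'\right)-(t'-t)\left(c''-\tfrac12(t''-t)m''\right)+O^*(r^\kappa).$$
Since $|t''-t'|\approx1$, this says that $c=P(t)+O^*(r^\kappa)$, where $P$ is a bounded quadratic determined by $(t',t'')$. The number $t$ is generic over $P$, so $[P]_{r^\kappa}$ is determined, by Lemma \ref{poly}(c).
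\end{proof}

\section{Growing the grains}

A \emph{cross} $\bx=(x,\ell_1,\ell_2)$ is a bounded point $x\in\RR^3$ with two transverse lines on which it is free. We write $v_1,v_2$ for the directions of the lines, $n$ for their unit normal, and $f$ for $f_x$.

\begin{definition}
Let $r\le\rho$ be scales. A \emph{$(\rho,r)$-grain} for $\bx$ is a polynomial $q$ of degree $\le2$ such that $|q(x)|\lea r$, $|\nabla q(x)|\approx1$, and $x$ is $\rho$-free on both $\ell_1$ and $\ell_2$ over $q$. Its \emph{depth} is
$$d=\max\left(r,\ \rho^2|D^2q(v_1,v_2)|\right).$$
The grain is \emph{flat} if $q$ has degree 1, and \emph{curved} if $d\gg r$.
\end{definition}

Rounding $q$ very finely, we may always assume that it has finite entropy. The freeness condition holds, for instance, if $q$ is determined by $(\ell_i,[x]_\rho)$ for each $i$. The goal of this section is the following theorem.

\begin{theorem}\label{pointwise}
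Let $\bx$ be a cross, and let $r$ be regular for $x$. Then $\bx$ has a $(1,r)$-grain that is either flat or curved. If $x$ is free on a third line, transverse to $\ell_1$ and $\ell_2$, then this grain is flat.
\end{theorem}

\subsection{The shape of a grain}

The \emph{box} $\cB$ of a grain consists of the points $x+\rho u_1v_1+\rho u_2v_2+du_3n$ with all $|u_i|\le1$. We write $\|P\|_\cB=\sup_\cB|P|$.

We also need rounded boxes. For scales $\lambda$ and $\theta\le1/16$, let $\cB(\lambda,\theta)$ be a box of dimensions $\sim\lambda\times\lambda\times\theta\lambda$ that contains $x$, has its short side parallel to $n_0=[n]_\theta$, and is defined from $n_0$, $[x]_\lambda$ and $[n_0\cdot x]_{\theta\lambda}$. For $\theta>1/16$ we use $\theta=1/16$. The linear function given by $n_0$ varies by $O(\theta\lambda)$ on a $\lambda$-segment of $\ell_i$. So any data that determine $\ell_i$, $[x]_\lambda$ and $[n]_\theta$ also determine $\cB(\lambda,\theta)$.

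\begin{lemma}\label{shape}
Let $q$ be a $(\rho,r)$-grain of depth $d$. Then $d\lea\rho$, and $\cB(\rho,d/\rho)$ is determined by $(q,\ell_i,[x]_\rho)$ for each $i$. In particular, there is a flat $(\rho,d)$-grain. If $q$ is curved, then
\begin{equation}\label{normal}
q/d=u_3(a_0+a_1u_1+a_2u_2+a_3u_3)\pm u_1u_2+O^*(r/d),
\end{equation}
where $|a_0|\approx1$, all $a_i$ are bounded, and the error is a polynomial in $u_1,u_2$.
\end{lemma}

\begin{proof}
By \eqref{remez}, $|q|\lea r$ and $|\nabla q|\lea1$ on the $\rho$-segments of both lines around $x$. Hence
\begin{equation}\label{derivs}
|\nabla q(x)\cdot v_i|\lea r/\rho,\qquad|D^2q(v_i,v_i)|\lea r/\rho^2,\qquad|D^2q\,v_i|\lea1/\rho .
\end{equation}
So $d\lea\rho$. Let $\bx'$ be a fresh copy of $\bx$ over $(q,\ell_1,[x]_\rho)$. The vector $\nabla q(x')$ has norm $\approx1$, and its inner products with $v_1$, $v_2$ and $v_2'$ are $\lea d/\rho$. So $n'=\pm n+O^*(d/\rho)$, and $(q,\ell_1,[x]_\rho)$ determines $[n]_{d/\rho}$. The same holds for $\ell_2$. The middle plane of the rounded box is a flat $(\rho,d)$-grain.

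Now let $q$ be curved. All of \eqref{normal} follows from \eqref{derivs}, except the bound on $a_3$. Write $v_2'=av_1+bv_2+cn$. Transversality gives $|b|+|c|\approx1$. Since $|x'-x|\approx\rho$, we have $|\nabla q(x')\cdot v_2|\approx d/\rho$, whereas the inner products of $\nabla q(x')$ with $v_1$ and $v_2'$ are $\lea r/\rho\ll d/\rho$. It follows that $|c|\gea d/\rho$. The last bound in \eqref{derivs} holds for $v_1$, $v_2$ and $v_2'$. So $|D^2q\,n|\lea1/d$, and $a_3$ is bounded.
\end{proof}

Thus a grain that is not curved can be replaced by a flat one. A curved grain satisfies $|D^2q|\lea1/d$ and $\|\nabla q\|_\cB\lea1$. By \eqref{normal}, its homogenization in box coordinates, divided by $d$, is a bounded quadratic form of signature $(2,2)$ with determinant $\approx1$. In particular its zero set is a regulus.

We next choose coordinates adapted to a grain. Add $q$, $[x]_\rho$ and $\cB(\rho,d/\rho)$ to the base, and map this box affinely to the unit cube. By Lemma \ref{shape}, $\bx$ becomes a cross again, and it is also a graph configuration. For a flat grain, we call these coordinates the \emph{chart}.

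For a curved grain we go further. A linear change of homogeneous coordinates, bounded and with bounded inverse, takes the form $q/d$ to $x_0x_3-x_1x_2$. The permutations that preserve this form up to sign act transitively on the four coordinates. So we may assume that $x_0$ is the largest coordinate of $x$. Put
$$(t,y,z)=(x_1,x_2,x_3)/x_0,\qquad e=r/d\ll1,\qquad w=(z-ty)/e .$$
The map to $(t,y,z)$ preserves lines, and it is bi-Lipschitz with constants $\approx1$ on a ball of radius $\approx1$ around $x$. By \eqref{remez}, the restriction of $z-ty$ to either line has norm $\lea e$. So the unit direction $(a,b,c)$ of either line satisfies $|ab|\lea e$ and $|c-ay-bt|\lea e$. The lines are transverse. Hence, after exchanging $t$ and $y$ if necessary,
\begin{equation}\label{parabolas}
\begin{aligned}
&\text{on }\ell_1:\quad y\text{ is constant up to }O^*(e),\text{ and }w=\phi(t);\\
&\text{on }\ell_2:\quad t\text{ is constant up to }O^*(e),\text{ and }w=\psi(y),
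\end{aligned}
\end{equation}
where $\phi$ and $\psi$ are bounded polynomials of degree $\le2$. This is a graph configuration, and we call $(t,y,w)$ the \emph{chart} of the curved grain.

Let $\tilde f$ be the deficiency of $x$ in the chart, over the enlarged base. Lemma \ref{twolines}(b), used once in the flat case and twice in the curved case, gives $\tilde f(h)-\tilde f(h')\ge f(rh)-f(rh')$ for $h\le h'\le1$. If $r$ is regular, there is therefore $\beta\in(0,1/2]$ such that
\begin{equation}\label{regular}
\tilde f(h)-\tilde f(h')\ge2\beta\ex{h/h'}-o(\ex h)\qquad\text{for }h\le h'\le1,\text{ as }\ex h\to0 .
\end{equation}
In particular, thin scales are plentiful in the chart. For any fixed $\kappa>0$, if $\rho_1$ is close enough to 1, then every interval $[h\rho_1^\kappa,h]\subset[\rho_1^4,1]$ contains a thin scale $\ll h$.

\subsection{Comparing two grains}

\begin{lemma}\label{compare}
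Let $r\ll\rho$, with $r$ thin for $x$. Let $q$ and $q'$ be flat or curved $(\rho,r)$-grains for crosses $\bx$ and $\bx'$, and let $\cB$ be the box of $q$. Assume one of the following.
\begin{enumerate}
\item[(i)] $|x-x'|\lea r$.
\item[(ii)] $|x-x'|\lea\rho$, $\ell_1'=\ell_1$, and $x$ is $\rho$-free on $\ell_1$ over $(\bx',q')$.
\end{enumerate}
If $q$ is curved, or if both grains are flat, then $\|q'-\mu q\|_\cB\lea r$ for some $\mu$ with $|\mu|\approx1$. In case (i), the two grains are both flat or both curved.
\end{lemma}

\begin{proof}
We first check that both zero sets are smooth near $x$. If $q$ is curved, then \eqref{normal} and the implicit function theorem show that its zero set contains a graph $u_3=G(u_1,u_2)$ over a disc of radius $\approx1$. This graph has bounded derivatives of every order and passes within $O^*(r)$ of $x$. The same argument applies to $q'$ near $x$, in the box coordinates of $q'$, once we know that $|q'(x)|\lea r$ and $|\nabla q'(x)\cdot n'|\approx1$. These estimates hold at $x'$. They pass to $x$ by \eqref{normal} in case (i), and by \eqref{derivs} and \eqref{remez} in case (ii).

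Choose the $z$-axis, from a fixed finite list, to make an angle $\gtrsim1$ with the planes normal to $n$, $n'$ and $\nabla q'(x)$. Write $x=(p,z)$. Near $x$, the two zero sets contain graphs $z=F(p)$ and $z=F'(p)$, whose derivatives of order $j\ge1$ are $\lea\rho^{1-j}$ on a disc of radius $\approx\rho$. Each of $F,F'$ is one of at most two roots of an equation given by its grain.

Work over $[x]_\rho$, inside the $\rho$-square that contains $p$. By Lemma \ref{twolines}(a), $p$ is generic in this square over $q$. It is also generic down to $r$ over $q'$. In case (i) this is because the same is true of the projection of $x'$. In case (ii) it follows from Lemma \ref{twolines}(a), since $x'$ is $\rho$-free on $\ell_2'$ and $x$ is $\rho$-free on $\ell_1$. Lemma \ref{unique}, rescaled, gives $|\partial^\alpha(F-F')(p)|\lea r\rho^{-|\alpha|}$ for all $\alpha$. If both grains are flat, this proves the lemma with $\mu=1$.

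Suppose that $q$ is curved. We have the identity
$$q'(\cdot,F)=(F-F')\left(\partial_zq'(\cdot,F')+\tfrac12(F-F')\,\partial_z^2q'\right).$$
Here $|\partial_z^2q'|\lea1/r$, and $\partial_zq'$ is a bounded affine function of the box coordinates of $q'$. So the derivatives of $q'(\cdot,F)$ at $p$ are also $\lea r\rho^{-|\alpha|}$. Now use the projective coordinates $(t,y,z)$ of $q$. In them $q'/x_0^2$ is a quadratic polynomial. Its restriction to $z=ty$ is a polynomial in $(t,y)$ whose derivatives at a bounded point are all $\lea r$. So its coefficients are $\lea r$. This means that $q'/x_0^2$ is a multiple of $z-ty$ up to $O^*(r)$. Hence $\|q'-\mu q\|_\cB\lea r$ for some $\mu$.

The gradient of $q'-\mu q$ at $x$ is $\lea r/d\ll1$, so $|\mu|\approx1$. In particular $q'$ is not flat. The last statement follows because case (i) is symmetric in the two grains.
\end{proof}

\subsection{Making a grain longer}

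\begin{prop}\label{longer}
Let $r'\ll r\le\rho\ll1$, with $r'$ thin for $x$. Let $q$ be a flat or curved $(\rho,r')$-grain of depth $d$. Then there is a $(\lambda,r)$-grain with $\lambda\gg\rho$. It is flat if $q$ is flat, and it has depth $\gea d$ if $q$ is curved.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, and let $\cB$ be the box of $q$. We claim that there is $\lambda$ with $\rho\ll\lambda\le\delta^{-\epsilon}\rho$ such that, for $i=1,2$, every copy $(\bx',q')$ of $(\bx,q)$ over $A_i=(\ell_i,[x]_\lambda)$ that is independent of $(\bx,q)$ over $A_i$ satisfies
\begin{equation}\label{close}
\|q'-\mu q\|_\cB\le\delta^{-\epsilon}r'\quad\text{for some $\mu$ with }\delta^\epsilon\le|\mu|\le\delta^{-\epsilon}.
\end{equation}
Otherwise \eqref{close} fails for a sequence of such copies with $\ex\lambda\to\ex\rho$, say with $i=1$. For each of them $|x'-x|\lesssim\lambda$, and $x$ is $\rho$-free on $\ell_1$ over $(\bx',q')$. By saturation, there is a copy over $\ell_1$ that violates \eqref{close}, has this freeness property, and has $|x'-x|\lea\rho$. This contradicts case (ii) of Lemma \ref{compare}.

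By \eqref{close}, the inner products of $\nabla q'(x')$ with $v_1$ and $v_2$ are at most $\delta^{-O(\epsilon)}d/\rho$. So $n'=\pm n+O(\theta)$, with $\theta=\delta^{-O(\epsilon)}d/\rho$. Hence each $A_i$ determines $\cB^+=\cB(\lambda,\theta)$. If $q$ is flat, then $d=r'$, and for small $\epsilon$ the middle plane of $\cB^+$ is the required grain.

Suppose that $q$ is curved. On quadratic polynomials, the norms $\|\cdot\|_\cB$ and $\|\cdot\|_{\cB^+}$ agree up to $\delta^{-O(\epsilon)}$. Let $\hat q$ be the vector of coefficients of $q$ in the coordinates of $\cB^+$, normalized to have length 1. A fresh copy over $(A_i,\cB^+)$ is also a fresh copy over $A_i$. So it satisfies \eqref{close}, and $\hat q'=\pm\hat q+O(h)$ with $h=\delta^{-O(\epsilon)}r'/d$. Thus each $A_i$ determines $[\hat q]_h$. Multiply the corresponding polynomial by a suitable power of two. We get a polynomial $\tilde q$, determined by each $A_i$, with $\|\tilde q-\mu q\|_\cB\le\delta^{-O(\epsilon)}r'$ for some $\mu\sim1$. For small $\epsilon$ this error is $\ll\min(r,d)$. So $\tilde q$ is a $(\lambda,r)$-grain of depth $\gea d$.
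\end{proof}

\subsection{Making a curved grain thinner}

\begin{prop}\label{curvedthin}
Let $r$ be regular for $x$. If there is a curved $(\rho_0,r)$-grain of depth $d$, then there is a $(\rho_0,r')$-grain of depth $\approx d$ with $r'\ll r$.
\end{prop}

\begin{proof}
We work in the chart, with $x=(t,y,w)$ and the notation of \eqref{parabolas}. The number $t$ is generic over $\ell_1$, and $y$ is generic over $\ell_2$. By \eqref{slice} and Lemma \ref{poly}(b),
\begin{equation}\label{curvelip}
[x]_h\text{ determines }[\phi]_h\text{ and }[\psi]_h,\text{ for every thin }h\ge e .
\end{equation}
We claim that for $j=0,1,2$ there is a bounded polynomial $P_j$ of degree $\le2$, determined by $\ell_1$, with $|\psi^{(j)}(y)-P_j(t)|\ll1$. For $j=0$ take $P_0=\phi$.

Suppose that we have $P_j$, with $j\le1$. Take a thin scale $\rho$ so close to 1 that $e$ and $|\psi^{(j)}(y)-P_j(t)|$ are at most $\rho^3$. Put
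$$y_0=[y]_\rho,\qquad B=(y_0,[\phi]_\rho,[P_j]_\rho).$$
Then $\ell_1$ determines $B$. So does $[x]_\rho$. Indeed, it determines $(y_0,[\phi]_\rho)$. Over this pair, $t$ determines $[x]_\rho$, hence $[\psi]_\rho$, and hence $[P_j(t)]_\rho$. So the pair determines $[P_j]_\rho$, by Lemma \ref{poly}(c). Now define
$$J=\frac{P_j-[P_j]_\rho}\rho,\qquad Y=\frac{[y]_e-y_0}\rho,\qquad c=\psi^{(j+1)}(y),\qquad\Phi=\frac{\psi^{(j)}(y_0)-[P_j]_\rho(t)}\rho .$$
By Taylor's theorem, $\Phi=J(t)-cY+O^*(\rho)$. We check the hypotheses of Lemma \ref{quadratic} over $B$, at scale $\rho$, with $\beta$ from \eqref{regular}.

The line $\ell_1$ determines $(B,J,Y)$, which gives (a). For every thin $h\ge\rho$, the pair $(B,[t]_h)$ determines $[x]_h$, and hence $[c]_h$ by \eqref{curvelip}. This gives (b). Since thin scales are plentiful, it also gives the hypothesis about the scales $\lambda$. The pair $(\ell_2,y_0)$ determines $B$, $[t]_e$ and $[\Phi]_\rho$, and $Y$ is generic down to $\rho$ over this pair. This gives (c).

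It remains to check that $\Phi$ is $\beta$-deficient at each $h\in[\rho,\rho^\kappa]$. Choose a thin $h_1\le\rho h$ with $\ex{h_1}=\ex{\rho h}+o(\ex\rho)$. By \eqref{curvelip} and the chain rule,
$$H_{h_1}(x\mid[x]_\rho)\ge H_{h_1}(t\mid[x]_\rho)+H_{h_1}(\psi\mid[x]_\rho,[t]_{h_1})+H_{h_1}(y\mid[x]_\rho,\ell_2).$$
The first and last terms on the right equal $\ex{h_1/\rho}$. The middle term is at least $H_h(\Phi\mid B,t)$. So \eqref{regular} gives $H_h(\Phi\mid B,t)\le(1-2\beta)\ex h+o(\ex\rho)$. This is at most $(1-\beta)\ex h$ when $\rho$ is close enough to 1. Lemma \ref{quadratic} now produces $P_{j+1}$, and the claim is proved.

Consider the polynomial
$$F(\tau,\upsilon)=\sum_{j=0}^2P_j(\tau)\,(\upsilon-[y]_e)^j/j! .$$
It is determined by $\ell_1$, and its graph contains the curve $\ell_2$ up to an error $\ll1$. Choose a thin $\theta\ll1$ that is larger than this error and than $e$. By Lemma \ref{hairbrush}, $[F]_\theta$ is determined by each of the two lines.

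The polynomial $[F]_\theta$ has degree $\le2$ in each variable. Replace its monomials $t^2y$, $ty^2$, $t^2y^2$ by $tz$, $yz$, $z^2$. This gives a bounded polynomial $\hat F(t,y,z)$ of total degree $\le2$, with $\hat F=w+O^*(\theta)$ at $x$. Then $dx_0^2(z-ty-e\hat F)$ is a quadratic polynomial in the original coordinates. It differs from $\pm q$ by $O^*(r)$ on the box of the given grain $q$, and its value at $x$ is $O^*(r\theta)$. So it is a $(\rho_0,r\theta)$-grain of depth $\approx d$.
\end{proof}

\subsection{Making a flat grain thinner}

\begin{prop}\label{flatthin}
Let $r$ be regular for $x$, and suppose that there is a flat $(\rho_0,r)$-grain. Then either there is a flat $(\rho_0,r')$-grain with $r'\ll r$, or there is a curved $(\rho',r')$-grain for some $\rho'$ and some regular $r'\le r$.
\end{prop}

\begin{proof}
We work in the chart. There the normal $n$ has vertical component $\approx1$. So a $(\rho,h)$-grain in the chart with $h\ll\rho$, multiplied by $r$, is a $(\rho_0\rho,rh)$-grain in the original coordinates. Its depth is also multiplied by $\approx r$.

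Step 1. Suppose that one of the lines, say $\ell_1$, determines $[n]_\theta$ for some $\theta\ll1$. We may take $\theta$ thin. Then $\ell_1$ determines a plane that contains $\ell_2$ up to $O^*(\theta)$. By Lemma \ref{hairbrush}, the rounding of this plane is a flat $(1,\theta)$-grain, and the first alternative holds. From now on we assume that
\begin{equation}\label{turns}
H_\theta(n\mid\ell_i)>0\quad\text{for all }\theta\ll1\text{ and }i=1,2 .
\end{equation}
By Lemma \ref{lipschitz}, $[x]_h$ determines $[\ell_1]_h$ and $[\ell_2]_h$ for every thin $h$.

Step 2. Let $\kappa=\beta^2/4$, and let $\rho$ be thin and close to 1. We construct a $(\rho,\rho^{2+2\kappa})$-grain. Work over $[x]_\rho$. Take coordinates with origin $[x]_\rho$ and with axes $[v_1]_\rho$, $[v_2]_\rho$ and their cross product. The third coordinate varies by $O^*(\rho^2)$ on the $\rho$-segment of either line. So its rounding at scale $\rho^2$ is determined by either line. Add this rounding to the base, subtract it, and divide the three coordinates by $\rho,\rho,\rho^2$. We get a graph configuration $(t,y,z)$ in which
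$$\ell_1:\ z=J(t),\ \ y=Y+O^*(\rho);\qquad\qquad\ell_2:\ z=\Phi+cy,\ \ t=\text{const}+O^*(\rho).$$
Here $J$ is affine, $\ell_1$ determines $(J,Y)$, and $\ell_2$ determines $(\Phi,c)$. At the point $x$ we have $\Phi=J(t)-cY+O^*(\rho)$.

Choose $r_1\in[\rho,\rho^{1/2}]$ such that $\rho r_1$ is thin in the chart. We check Hypotheses \ref{twist} at scale $r_1$. Condition (a) is clear. The pair $[(t,y)]_{r_1}$ determines $[x]_{\rho r_1}$, hence $[\ell_2]_{\rho r_1}$, and hence $[c]_{r_1}$. But $y$ is generic over $\ell_2$, which determines $c$ and $[t]_{r_1}$. So $[t]_{r_1}$ alone determines $[c]_{r_1}$, which gives (b). The genericity of $y$ over $\ell_2$ also gives (c). For $h=r_1$ and $h=r_1^\beta$, we use (c), Lemma \ref{twolines} and \eqref{regular} to get
$$H_h(\Phi\mid t)=H_h(\Phi\mid t,[y]_{r_1})\le H_h(z\mid[(t,y)]_h)\le\ex h-\big(\tilde f(\rho^2h)-\tilde f(\rho^2)\big)\le(1-\beta)\ex h .$$
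Lemma \ref{linear} gives a determined $L$ and a scale $\theta\le\rho^{2\kappa}$. The function $[J-YL]_\theta$ is determined by $\ell_1$. It is also determined by $[(t,\Phi)]_\theta$, and so by $\ell_2$. At the point $x$,
$$z=[J-YL]_\theta(t)+yL(t)+O^*(\theta).$$
Hence $\rho^2\left(z-[J-YL]_\theta(t)-yL(t)\right)$ is a $(\rho,\rho^{2+2\kappa})$-grain in the chart.

Step 3. We show that this grain has depth $\gg\rho^{2+\kappa}$. We return to the base of the chart. If the depth were smaller, Lemma \ref{shape} would give a flat $(\rho,\rho^{2+\kappa})$-grain, with zero set $\Pi$. Every bounded point of $\ell_1$ is then within $O^*(\rho^{1+\kappa})$ of $\Pi$.

Put $B=(\Pi,[x]_\rho)$, which determines $[\ell_1]_\rho$. Project orthogonally to $\Pi$, and use the projection of $[\ell_1]_\rho$ as the first axis there. The projection of $\ell_1$ is the graph of $\rho\phi$, for a bounded affine $\phi$. Over $(B,\ell_2)$, the rounding $[\phi]_h$ determines $[x]_{\rho h}$. So $H_h(\phi\mid B)\ge\ex h$ for all $h$.

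Let $\bx'$ be a fresh copy of $\bx$ over $\ell_1$, and let $t'$ be the first coordinate of the projection of $x'$. By Lemma \ref{poly}(a), $(t',\phi(t'))$ is generic over $B$. It follows that $H_h(x'\mid\Pi,[x']_\rho)=2\ex{h/\rho}$ for $\rho^{1+\kappa}\le h\le\rho$. Take a thin $h\ll\rho$ in this range. By Lemma \ref{plate}, both $\ell_1$ and $\ell_2'$ make an angle $\ll1$ with $\Pi$. So $\Pi$ determines $[n']_{\theta'}$ for some $\theta'\ll1$. As $n'$ is independent of $\Pi$ over $\ell_1$, this contradicts \eqref{turns}.

In the original coordinates we now have a grain of thickness $r\rho^{2+2\kappa}$ and depth $\gg r\rho^{2+\kappa}$. Since $r$ is regular and $\rho$ is close to 1, $f$ takes different values at these two scales. So there is a regular scale $r'$ between them, and the second alternative holds.
\end{proof}

\subsection{Grains of full length}

\begin{proof}[Proof of Theorem \ref{pointwise}]
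The coefficients of a flat or curved $(\rho,r)$-grain are $\lea1/r$. The conditions that define a grain form a countable first-order list, and any finite part of the list is unaffected by a small enough change in $\ex\rho$. So by saturation the set of exponents $\ex\rho$ for which there is a flat $(\rho,r)$-grain is closed. The same is true for $(\rho,r)$-grains of depth $\gea d$, for a fixed $d\gg r$.

Suppose first that there is a curved grain with regular thickness $r_0\le r$, and let $d$ be its depth. Take the largest $\rho$ for which there is a $(\rho,r_0)$-grain of depth $\gea d$. By Proposition \ref{curvedthin} there is a $(\rho,r')$-grain of depth $\gea d$ with $r'\ll r_0$. Since $f(r')>f(r_0)$, we may enlarge $r'$ to a thin scale that is still $\ll r_0$. If $\rho\ll1$, then Proposition \ref{longer} contradicts the choice of $\rho$. So there is a $(1,r_0)$-grain, and it is also a $(1,r)$-grain.

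Suppose next that there is no such curved grain. A coordinate plane through $[x]_r$ is a flat $(r,r)$-grain. Take the largest $\rho$ for which there is a flat $(\rho,r)$-grain. The first alternative of Proposition \ref{flatthin} must hold, and as before Proposition \ref{longer} shows that $\rho\approx1$. In both cases, Lemma \ref{shape} lets us take the $(1,r)$-grain $q$ to be flat or curved.

Finally, let $x$ be free on a third transverse line $\ell_3$, and suppose that $q$ is curved. Take a flat or curved $(1,r)$-grain for $(x,\ell_1,\ell_3)$, and compare $q$ with it on its box, by case (i) of Lemma \ref{compare}. We find that $|q|\lea r$ on the unit segment of $\ell_3$ around $x$. Write the direction of $\ell_3$ as $av_1+bv_2+cdn$, and substitute into \eqref{normal}. The linear term gives $|c|\lea r/d$, and then the quadratic term gives $|ab|\lea r/d\ll1$. This contradicts the transversality of $\ell_3$.
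\end{proof}

\section{The end of the proof}

\subsection{Proof of Theorem \ref{structure}}

Fix $\eta$. It is enough to prove the following claim for some $C$: if $X'\subset X$ carries at least $\epsilon|I|$ incidences, then there are $X''\subset X'$, $P$ and $h$ with properties (1)--(3). We can then remove such sets $X''$ one at a time, until the remaining cubes carry fewer than $\epsilon|I|$ incidences.

Suppose that the claim has a counterexample for each $C=1,2,\dots$. Every tube follows $(P,EN)$ if $P$ is a coordinate function that vanishes at the center of the ball. So if $K\ge EN^3$, we can take $X''$ to be a single cube. Our counterexamples therefore have $C(E/\epsilon)^{C-1}\le N^3$. They define a counterexample in $V^*$ in which $\delta=1/N$ is infinitesimal, $E/\epsilon\lea1$, and $K\ge N^\eta$. Put all its data in the base. Center the ball at the origin, and shrink space by the factor $\delta$.

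Step 1. We choose a typical cube. The cubes of multiplicity less than $\epsilon|I|/(2|X|)$ carry at most $\epsilon|I|/2$ incidences. The other multiplicities fall into $O(\log N)$ dyadic ranges. So there is a definable $X_0\subset X'$ that carries a fraction $\approx1$ of the incidences, on which the multiplicity is constant up to a factor 2.

Pick a random cube $Q$ with probability proportional to its multiplicity, and then independent uniform tubes $T_1,\dots,T_k$ incident to $Q$. Each $(Q,T_i)$ is uniform in $I$. With probability $\approx1$, we have $Q\in X_0$ and the $k$ tubes make pairwise angles $\ge1/E$. By saturation, we can fix such a tuple that lies in no definable event of probability $\ll1$.

Call an incidence \emph{typical} if it lies in no definable subset of $I$ of relative size $\ll1$. Our incidences $(Q,T_i)$ are typical. A typical incidence $(Q,T)$ has $H(Q\mid T)=1$. Indeed, if we assign to each tube a set of at most $N^{1-c}$ cubes, then by hypothesis (1) we account for at most a fraction $N^{-c}$ of $I$.

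Step 2. We construct a cross. Let $x$ be the center of $Q$ plus $\delta\xi$, where $\xi\in[0,1]^3$ is generic over $(Q,T_1,\dots,T_k)$. Let $\ell_i$ be the line through $x$ parallel to the axis of $T_i$ rounded at scale $\delta$. Let $r\le\delta$. Over this rounded axis, $[x]_r$ has entropy $1+3\ex{r/\delta}$, and $[\ell_i]_r$ has entropy at most $2\ex{r/\delta}$. So $H_r(x\mid[\ell_i]_r)=\ex r$. This holds for arbitrarily small $r$, so $x$ is free on $\ell_i$. The deficiency $f$ of $x$ depends only on $Q$, and it is constant below scale $\delta$.

If $f(\delta)=0$, then $H(Q)=3$ and $|X_0|\gea N^3$. In this case the claim holds with $X''=X_0$, a coordinate function $P$, and $h=EN$. So assume $f(\delta)>0$, and choose a regular scale $r\gg\delta$ with $f(\delta)-f(r)<\eta/4$.

Theorem \ref{pointwise} gives a flat or curved $(1,r)$-grain $q$ for $\bx=(x,\ell_1,\ell_2)$, which is flat if $k=3$. Let $(\bx',q')$ be a fresh copy of $(\bx,q)$ over $[x]_r$. By Lemma \ref{twolines}(a), $H_r(x\mid q')\ge2\ex r$. Therefore
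\begin{equation}\label{count}
H(Q\mid q')=H_r(x\mid q')+H_\delta(x\mid[x]_r)\ge2\ex r+3\ex{\delta/r}-\eta/4=3-\ex r-\eta/4 .
\end{equation}

Step 3. Call a tube \emph{good} if $|q'|\le N^{\eta/4}r$ and $|\nabla q'|\le N^{\eta/4}$ on all of it. We claim that at least a fraction $1-\epsilon$ of the tubes incident to $Q$ are good.

If not, then among the pairs $(T,T^*)$ of tubes incident to $Q$, a fraction at least $\epsilon/E\approx1$ have $T$ not good and make an angle $\ge1/E$. By Markov's inequality and the choice of $Q$, a definable subset of $I$ of relative size $\ll1$ contains only a fraction $\ll1$ of the incidences at $Q$. So by saturation there is such a pair for which $(Q,T)$ and $(Q,T^*)$ are both typical. As in Step 2, they give a cross $\bx^\circ$ with $|x^\circ-x|\lesssim\delta$ and with the same deficiency. It has a flat or curved $(1,r)$-grain $q^\circ$. By case (i) of Lemma \ref{compare}, $q'=\mu q^\circ+O^*(r)$ on the box of $q^\circ$, with $|\mu|\approx1$. The tube $T$ lies in a bounded dilate of this box, within $O^*(\delta)$ of a line of $\bx^\circ$. Hence $|q'|\lea r$ and $|\nabla q'|\lea1$ on $T$. So $T$ is good, which is a contradiction.

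We also have $|\nabla q'|\approx1$ on $Q^+$. This is clear for a flat grain, and it follows from \eqref{normal} for a curved one. Let $X''$ be the set of cubes $R\in X_0$ such that $|\nabla q'|\ge N^{-\eta/4}$ on $R^+$ and at least a fraction $1-\epsilon$ of the tubes incident to $R$ are good. This set is definable from $q'$ and contains $Q$. By \eqref{count}, $|X''|\ge rN^{3-\eta/2}$. In the original units, put $P(x)=N^{1-\eta/4}q'(x/N)$ and $h=rN$. Then $X''$, $P$ and $h$ have properties (1)--(3). So our configuration was not a counterexample, and Theorem \ref{structure} is proved. \qed

\subsection{Proof of Theorem \ref{grainy}}

We now work with ordinary real numbers. Since $\eta$ and $\epsilon$ are arbitrary, it suffices to prove the theorem with $K^{O(1)}$ in place of $K$ and $4\epsilon$ in place of $\epsilon$. We may assume that $\epsilon<1/E$, and that $N$ is large, so that every tube has length $\gtrsim N$. Apply Theorem \ref{structure}, and note that $N^{-1}\le h_j/N\le KN^{-\sigma}$.

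If $T$ follows $(P,h)$ and $\deg P\le2$, then Markov's inequality for polynomials shows that, on the 20-neighborhood of $T$,
\begin{equation}\label{markov}
|P|\lesssim h,\qquad|\nabla P|\lesssim1,\qquad|\nabla P\cdot v(T)|\lesssim h/N,\qquad|D^2P\,v(T)|\lesssim1/N .
\end{equation}
For $Q\in X_j$, choose two tubes incident to $Q$ that follow $(P_j,h_j)$ and make an angle $\ge1/E$. Let $\pi(Q)$ be the plane spanned by their directions. For all other cubes, choose $\pi(Q)$ arbitrarily. By \eqref{markov} and property (3), at every point of $Q^+$ the vector $\nabla P_j$ is within an angle $K^{O(1)}N^{-\sigma}$ of the normal line of $\pi(Q)$. So every tube that meets $Q$ and follows $(P_j,h_j)$ is within such an angle of $\pi(Q)$.

Next we show that different surfaces rarely cross at a larger angle. Say that $Q$ is \emph{near} $i$ if it meets a tube that follows $(P_i,h_i)$. For $Q\in X_j$, put
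$$\Omega(Q)=\sum_{i:\ Q\text{ near }i}\ \sup_{Q^+}|\nabla P_i\times\nabla P_j| .$$
The cross product is a polynomial of degree $\le2$, so each supremum is comparable to the integral over $Q$. By the coarea formula, the integral of $|\nabla P_i\times\nabla P_j|$ over the part of our ball where $|P_i|\lesssim h_i$ and $|P_j|\lesssim h_j$ is $\lesssim h_ih_jEN$. Indeed, almost every level set of $(P_i,P_j)$ is a curve of degree at most 4, which has length $\lesssim EN$ in the ball by the Crofton formula. Hence
$$\sum_{Q\in X_j}\Omega(Q)\lesssim ENh_j\sum_ih_i\le EK^2N^{-\sigma}|X_j| .$$
Discard at most $\epsilon|X_j|$ cubes from each $X_j$, so that the remaining cubes have $\Omega(Q)\le K^{O(1)}N^{-\sigma}$. Let $I'$ consist of the incidences $(Q,T)$ such that $Q$ is a remaining cube of some $X_j$ and $T$ follows $(P_j,h_j)$. The multiplicities in $X_j$ agree up to a factor 2, so $|I'|\ge(1-4\epsilon)|I|$.

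Let $(Q,T),(Q',T)\in I'$, with $Q\in X_j$ and $Q'\in X_i$. Then $Q$ is near $i$. Choose points $x\in Q^+$ and $x'\in(Q')^+$ on the axis of $T$. Then
$$|\nabla P_i(x')\times\nabla P_j(x)|\lesssim\Omega(Q)+|\nabla P_i(x')-\nabla P_i(x)| .$$
If $k=3$, the last term is zero. If $k=2$, it is $\lesssim(1+\Dist(Q,Q'))/N$, by \eqref{markov}. The two gradients on the left have length at least $1/K$, and they are within an angle $K^{O(1)}N^{-\sigma}$ of the normals of $\pi(Q')$ and $\pi(Q)$. This proves Theorem \ref{grainy}. \qed

\end{document}
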